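\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, enumitem, hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\scH}{\mathscr{H}}
\newcommand{\scB}{\mathscr{B}}
\newcommand{\scD}{\mathscr{D}}
\newcommand{\scM}{\mathscr{M}}
\newcommand{\scU}{\mathscr{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}

\title[Density conditions for generic metrics]{Density conditions for generic metrics: the WCD and Preiss's theorem in metric spaces}
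\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterize rectifiability and uniform rectifiability of arbitrary metric spaces in terms of densities. Krandel proved that uniformly rectifiable metric spaces satisfy the weak constant density condition (WCD), and Kirchheim proved that rectifiable metric spaces have density one. The converse implications hold in Euclidean space and fail in general. We show that this failure is never stable. First, if an Ahlfors $s$-regular space is not uniformly rectifiable, then the WCD fails for an open dense set of bi-Lipschitz equivalent metrics. Second, for every finite measure on a complete separable metric space, the density theorems of Marstrand and Preiss hold for a residual set of equivalent metrics. Neither result has any hypothesis of connectedness, topological dimension or embeddability. Both follow from a perturbation scheme which either creates spheres of large measure or produces an almost isometric chart in a finite-dimensional normed space.
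\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Overview}
In Euclidean space, one can decide whether a set is rectifiable by knowing only the measures of balls. This paper asks what remains of that principle in a general metric space $(X,d)$. Hausdorff measure $\scH^s$ is defined throughout with the gauge $(\diam)^s$.

\begin{definition}[rectifiability]
A set $E\subseteq X$ is \emph{$n$-rectifiable} if countably many Lipschitz images of subsets of $\R^n$ cover $\scH^n$-almost all of $E$. A measure is $n$-rectifiable if it is carried by such a set and is absolutely continuous with respect to $\scH^n$.
\end{definition}

\begin{definition}[uniform rectifiability]
Let $s>0$. A space $X$ with more than one point is \emph{Ahlfors $s$-regular} if $\scH^s(B(x,r))\asymp r^s$ for $x\in X$ and $0<r<\diam X$. It is \emph{uniformly rectifiable} (UR) if, in addition, $s=n$ is an integer and there are $L,\theta>0$ such that each of these balls meets an $L$-Lipschitz image of a subset of $B(0,r)\subseteq\R^n$ in measure at least $\theta r^n$.
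\end{definition}

The quantitative notion is due to David and Semmes \cite{DS91}, \cite{DS93}, and its metric theory was developed by Bate, Hyde, and Schul \cite{BHS23}. Both notions are unchanged when $d$ is replaced by a bi-Lipschitz equivalent metric. Density conditions, on the other hand, depend on the exact shape of balls. It is therefore natural to study them on the whole equivalence class.

\begin{definition}[the space of equivalent metrics]
Let $\scM(X)$ be the set of metrics on $X$ which are bi-Lipschitz equivalent to $d$. It is a complete metric space under
\[
 D(d_1,d_2)=\sup_{x\neq y}\left|\log\frac{d_1(x,y)}{d_2(x,y)}\right|.
\]
\end{definition}

We prove that for generic members of $\scM(X)$, densities detect rectifiability exactly as they do in Euclidean space.

\subsection{The weak constant density condition}
\begin{definition}[WCD]\label{def:wcd}
Let $(X,d)$ be Ahlfors $s$-regular, and put
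\[
 \osc_d(x,r)=\inf_\mu\ \sup_{\substack{y\in B(x,r)\\ 0<t\le r}}\frac{|\mu(B(y,t))-t^s|}{r^s},
\]
where $\mu$ ranges over all Borel measures on $X$. The metric $d$ satisfies the \emph{weak constant density condition} if for every $\epsilon>0$ there is $C$ such that
\begin{equation}\label{e:carleson}
 \int_{B(z,R)}\int_0^R\chi_{\{\osc_d>\epsilon\}}(x,r)\,\frac{dr}{r}\,d\scH^s(x)\le CR^s
\end{equation}
for all $z\in X$ and $0<R<\diam X$.
\end{definition}

The usual definition also requires $\mu$ to be Ahlfors regular. Our results hold with either convention, because the theorem of Krandel quoted below gives the stronger condition and our proofs use only the weaker one.

For subsets of Euclidean space the WCD is equivalent to uniform rectifiability. David and Semmes proved necessity, and sufficiency in dimensions $1$ and $2$ and in codimension $1$ \cite{DS91}, \cite{DS93}. Tolsa \cite{To15} proved sufficiency in general. One implication survives in metric spaces.

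\begin{theorem}[Krandel \cite{Kr24}]\label{t:krandel}
Every UR metric space satisfies the WCD.
\end{theorem}

The other implication does not. The snowflaked line $(\R,|\cdot|^{1/2})$, the Heisenberg group, and the unrectifiable $1$-uniform space of Bate \cite{Ba25} all carry measures with $\mu(B(x,r))=r^s$ for every $x$ and $r$. Krandel raised the question of a converse and suggested that it would need connectedness or topological hypotheses. Our first result gives a converse with no such hypotheses, using instead the stability of the condition.

\begin{maintheorem}\label{t:wcd}
Let $X$ be a complete Ahlfors $s$-regular metric space. If $X$ is UR, then every metric in $\scM(X)$ satisfies the WCD. Otherwise the metrics satisfying the WCD form a closed nowhere dense subset of $\scM(X)$.

More precisely, for any $\delta>0$, the space $X$ is UR if and only if every metric $d'$ with $d\le d'\le(1+\delta)d$ satisfies the WCD.
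\end{maintheorem}

The first sentence of the conclusion is Theorem \ref{t:krandel}; the rest is new. The integrality of $s$ is part of what is proved.

\subsection{Existence of densities}
For a measure $\mu$ and a metric $d'$, write
\[
 \Theta^s_{d'}(\mu,x)=\lim_{r\to0}\frac{\mu(B_{d'}(x,r))}{r^s}
\]
when the limit exists. Suppose that a nonzero measure in Euclidean space has a positive and finite density almost everywhere. Then $s$ is an integer by Marstrand's theorem \cite{Mar64}, and the measure is rectifiable by Preiss's theorem \cite{Pr87}. The case of Hausdorff density one was completed earlier by Mattila \cite{Ma75}.

Kirchheim \cite{Ki94} showed that rectifiable subsets of any metric space have Hausdorff density one. Preiss and Ti\v{s}er \cite{PT92} proved the converse in dimension one. In higher dimensions, results have been obtained for particular metrics: see Lorent \cite{Lo03} for $\ell^3_\infty$, Merlo \cite{Me22} for the Kor\'anyi distance, and Del Nin and Merlo \cite{DM25} for normed planes. Julia and Merlo \cite{JM22} found on each homogeneous group a distance for which density one implies rectifiability. The examples above show that the theorems of Marstrand and Preiss are false for general metrics. The preprint \cite{Ba25} gives a counterexample in dimension two even at Hausdorff density one.

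\begin{maintheorem}\label{t:preiss}
Let $\mu$ be a finite Borel measure on a complete separable metric space $X$, and let $s>0$. There is a dense $G_\delta$ subset of $\scM(X)$ whose members $d'$ have the following property. The restriction of $\mu$ to
\[
 \{x\in X:\Theta^s_{d'}(\mu,x)\text{ exists and is positive and finite}\}
\]
is zero if $s$ is not an integer, and is $s$-rectifiable if $s$ is an integer.
\end{maintheorem}

This gives a converse to Kirchheim's theorem in every dimension.

\begin{corollary}\label{c:kirchheim}
Let $E$ be a Borel subset of a complete separable metric space $X$ with $0<\scH^s(E)<\infty$, where $s>0$. Write $\scH^s_{d'}$ for the Hausdorff measure of $d'$. The following are equivalent.
\begin{enumerate}
\item $s$ is an integer and $E$ is $s$-rectifiable.
\item For every $d'\in\scM(X)$, we have $\scH^s_{d'}(E\cap B_{d'}(x,r))/(2r)^s\to1$ as $r\to0$ for almost every $x\in E$.
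\item For a non-meager set of $d'\in\scM(X)$, this ratio has a positive finite limit for almost every $x\in E$.
\end{enumerate}
\end{corollary}

The model for these statements is Bate's theorem \cite{Ba20}, which replaces the Besicovitch--Federer projection theorem in metric spaces by a statement about typical Lipschitz maps. We do not use that theorem. Our results do not decide whether a given metric, such as a given non-Euclidean norm, is one of the exceptional ones.

\subsection{Outline of the paper}
Section \ref{sec:prelim} collects the results we quote. In Section \ref{sec:perturb} we build Lipschitz functions one at a time. Each new function stretches a pair of points which the earlier functions fail to separate almost isometrically. In the perturbed metric, such a pair produces a sphere containing a whole ball of comparable radius, and this is incompatible with any density condition. If the WCD is stable, there can be few such pairs. Then boundedly many functions give an almost isometric chart in $\ell_\infty^M$ at most locations and scales.

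Building Lipschitz functions until a chart appears is a familiar idea in the theory of differentiability spaces \cite{Ke04}, \cite{Ba15}. Altering a metric along a sparse family of pairs goes back at least to \cite{LLR17}, where the pairs are shortened.

In Section \ref{sec:norms} we show that a set which supports a uniform measure for every member of a certain countable family of norms, all close to $\|\cdot\|_\infty$, is a plane. This replaces Preiss's analysis of moments. In Section \ref{sec:app} we transplant these norms to $X$ through the chart and prove Theorems \ref{t:wcd} and \ref{t:preiss}.

\section{Preliminaries}\label{sec:prelim}
Balls are closed. The notation $B(x,r)$ refers to $d$, and a subscript indicates another metric or a norm. For $B=B(x,r)$ we write $AB=B(x,Ar)$. When $X$ is Ahlfors regular we put $m=\scH^s$. In \eqref{e:carleson}, replacing the ball $B(z,R)$ and the measure $\scH^s$ by those of an equivalent metric only changes the constant. The integral may be read as an upper integral.

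\subsection{Cubes and the bilateral weak geometric lemma}
Let $X$ be complete and Ahlfors $s$-regular, so that closed balls are compact. We fix a system $\scD$ of Christ--David cubes \cite{Ch90}, \cite{HM12}. It consists of nested Borel partitions $\scD_k$ of $X$. Each $Q\in\scD_k$ has size $\ell(Q)=5\rho^k$, where $\rho<1/1000$ is fixed, and a center $x_Q$ with
\[
 B(x_Q,c_0\ell(Q))\subseteq Q\subseteq B_Q:=B(x_Q,\ell(Q)).
\]
We only use cubes with $\ell(Q)\le\diam X$, so $m(Q)\asymp\ell(Q)^s$. Cubes of different generations are regarded as distinct, and $Q\subseteq R$ means that $Q$ is $R$ or a descendant of $R$. A family $\scB\subseteq\scD$ is \emph{Carleson} if
\[
 c_\scB(R):=\frac1{m(R)}\sum_{Q\in\scB,\ Q\subseteq R}m(Q)
\]
is bounded independently of $R\in\scD$.

If $s=n$ is an integer, let $\xi(x,r)$ be the infimum of
\[
 \frac1r\sup_{y,z\in B(x,r)}\big|d(y,z)-\|\phi(y)-\phi(z)\|\big|
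 +\frac1r\sup_{\|v\|\le r}\ \inf_{y\in B(x,r)}\|v-\phi(y)\|
\]
over all norms $\|\cdot\|$ on $\R^n$ and all Borel maps $\phi:B(x,r)\to\{\|v\|\le r\}$. If $s$ is not an integer, put $\xi\equiv1$.

\begin{theorem}[Bate, Hyde, and Schul \cite{BHS23}]\label{t:bhs}
$X$ is UR if and only if the family $\{Q:\xi(x_Q,\ell(Q))>\epsilon\}$ is Carleson for every $\epsilon>0$.
\end{theorem}

For non-integer $s$ both conditions fail, the second because $\scD$ itself is not Carleson.

\begin{lemma}\label{l:osc}
Let $X$ be complete and Ahlfors $s$-regular.
\begin{enumerate}[label=(\roman*)]
\item The metrics satisfying the WCD form a closed subset of $\scM(X)$.
\item Suppose that $d\le d'\le2d$ and that $d'$ satisfies the WCD. For $\Lambda\ge2$ and $\tau>0$ there is $C$ such that, whenever $\ell(R)<\frac1{100}\diam X$, the cubes $Q\subseteq R$ with $\Lambda\ell(Q)\le\ell(R)$ and $\osc_{d'}(x_Q,\Lambda\ell(Q))\ge\tau$ satisfy $\sum m(Q)\le Cm(R)$.
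\end{enumerate}
\end{lemma}
\begin{proof}
If $D(d_1,d_2)\le\kappa\le\log2$, a $d_1$-ball of radius $t$ lies between the concentric $d_2$-balls of radii $e^{-\kappa}t$ and $e^\kappa t$. Hence
\[
 \osc_{d_1}(x,r)\le e^{s\kappa}-1+2^s\osc_{d_2}(x,2r),
\]
and (i) follows.

Let $Q$ be as in (ii), let $x\in Q$, and let $2\Lambda\ell(Q)\le t\le4\Lambda\ell(Q)$. Then $B_{d'}(x_Q,\Lambda\ell(Q))\subseteq B_{d'}(x,t)$, so $\osc_{d'}(x,t)\ge4^{-s}\tau$. The boxes $Q\times[2\Lambda\ell(Q),4\Lambda\ell(Q)]$ are disjoint and lie in $B_R\times(0,4\ell(R)]$. Now apply \eqref{e:carleson}.
\end{proof}

\subsection{Densities and tangent measures}
Let $\mu$ be a finite Borel measure on a complete separable metric space. On the set where its upper $s$-density is finite, $\mu$ is absolutely continuous with respect to $\scH^s$. Moreover, for every Borel set $F$,
\begin{equation}\label{e:density}
 \mu(B(x,r)\setminus F)=o(r^s)\qquad\text{for }\scH^s\text{-a.e. }x\in F.
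\end{equation}
See \cite[2.10.19]{Fe69} for both facts.

For a Radon measure $\nu$ on $\R^M$, a \emph{tangent measure} at $x$ will mean a weak limit of the measures $r^{-s}\nu(x+r\,\cdot)$ along a sequence $r\to0$. We use two standard facts about these.
\begin{enumerate}[label=(T\arabic*)]
\item Let $N$ be a norm, and suppose that $\Theta^s_N(\nu,x)$ exists and is positive and finite $\nu$-a.e. Then for $\nu$-a.e.\ $x$, every tangent measure $\lambda$ at $x$ satisfies $\lambda(B_N(y,t))=\Theta^s_N(\nu,x)t^s$ for all $y\in\spt\lambda$ and $t>0$.
\item Let $s=n$ be an integer. Suppose that at $\nu$-a.e.\ point the lower and upper densities are positive and finite, and every tangent measure is a multiple of Lebesgue measure on an $n$-plane. Then $\nu$ is $n$-rectifiable.
\end{enumerate}
Statement (T2) is the Marstrand--Mattila criterion \cite[Theorem 5.1]{DeL08}. Statement (T1) is \cite[Proposition 3.4]{DeL08} for the Euclidean norm, and the proof is the same for any norm. Indeed, almost every $x$ is a density point of a compact set on which the density is continuous and is attained uniformly, and the points of $\spt\lambda$ are limits of rescaled points of that set.

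\section{Perturbation of the metric}\label{sec:perturb}
In this section $(X,d)$ is any metric space and $0<\eta<1/100$.

\begin{lemma}[selection of pairs]\label{l:select}
Let $K\subseteq X$ be compact. There are a finite or infinite sequence of pairs $(y_i,z_i)\in K\times K$, positive integers $k(i)$, and nonnegative $1$-Lipschitz functions $b_i$ and $g_1,g_2,\dots$ on $X$ with the following properties. Put
\[
 r_i=d(y_i,z_i),\qquad h(x)=\#\{i:x\in B(y_i,7r_i)\}.
\]
\begin{enumerate}[label=(\roman*)]
\item The $r_i$ are positive and nonincreasing, and they tend to $0$ if the sequence is infinite. If $i<j$ and $r_j>r_i/2$, then $d(y_i,y_j)\ge3r_i$. Each $b_i$ vanishes outside $B(y_i,r_i)$, and each $g_k$ vanishes outside the union of these balls.
\item If $y\in B(y_i,\eta r_i)$ and $z\in B(z_i,\eta r_i)$, then
\[
 \sup_j|b_j(y)-b_j(z)|=(1-2\eta)r_i.
\]
\item For any distinct $y,z\in K$ there is an $i$ with $r_i\ge d(y,z)$ such that either
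\begin{enumerate}[label=(\alph*)]
\item $y\in B(y_i,3r_i)$ and $d(y,z)>r_i/2$, or
\item $y\in B(y_i,2r_i)$ and $|g_{k(i)}(y)-g_{k(i)}(z)|>(1-4\eta)d(y,z)$.
\end{enumerate}
\item If $x\in B(y_i,3r_i)$, then $k(i)\le h(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Once the pair $(y_i,z_i)$ has been chosen, we set
\[
 b_i(w)=\min\Big\{(1-2\eta)r_i,\ \big((1-\eta)r_i-d(w,y_i)\big)_+\Big\}.
\]
This function equals $(1-2\eta)r_i$ on $B(y_i,\eta r_i)$. It vanishes on $B(z_i,\eta r_i)$ and outside $B(y_i,r_i)$. Say that the index $i$
\begin{itemize}
\item \emph{separates} the pair $(y,z)$ if $|b_i(y)-b_i(z)|>(1-4\eta)d(y,z)$;
\item \emph{blocks} the pair $(y,z)$ if $d(y,y_i)<3r_i$ and $d(y,z)>r_i/2$.
\end{itemize}
At step $i$, the pairs in $K\times K$ which no earlier index separates or blocks form a compact set. Let $(y_i,z_i)$ maximize the distance on this set. Stop if the maximum is zero.

The $r_i$ are nonincreasing because these compact sets decrease. If $i<j$ and $r_j>r_i/2$, then $d(y_i,y_j)\ge3r_i$ because $i$ does not block $(y_j,z_j)$. By compactness of $K$, this forces $r_i\to0$ when the sequence is infinite.

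Let $y,z$ be as in (ii). The term $j=i$ equals $(1-2\eta)r_i$. If $j<i$, then $j$ does not separate $(y_i,z_i)$, so
\[
 |b_j(y)-b_j(z)|\le(1-4\eta)r_i+2\eta r_i=(1-2\eta)r_i .
\]
If $j>i$ and $r_j\le r_i/2$, then $0\le b_j\le r_i/2$. If $j>i$ and $r_j>r_i/2$, then $y$ and $z$ are at distance greater than $r_i\ge r_j$ from $y_j$, so $b_j$ vanishes at both. This proves (ii).

Define $k(i)$ inductively as the least positive integer different from $k(j)$ for all $j<i$ such that $B(y_j,2r_j)$ meets $B(y_i,2r_i)$. Let $g_k$ be the supremum of the $b_i$ with $k(i)=k$, or zero if there are none. Then $g_k$ is $1$-Lipschitz, and
\begin{equation}\label{e:g=b}
 g_{k(i)}=b_i\qquad\text{on }B(y_i,2r_i).
\end{equation}
This completes (i). Suppose that $x\in B(y_i,3r_i)$ and that $j<i$ is one of the indices just considered. Then $d(x,y_j)\le5r_i+2r_j\le7r_j$. Counting these indices together with $i$ gives (iv).

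Finally, let $y,z\in K$ be distinct. At some step the construction stops or selects a pair at distance less than $d(y,z)$. By maximality at the first such step, $(y,z)$ is separated or blocked by an index $i$ with $r_i\ge d(y,z)$. If it is blocked, (a) holds. If it is separated, one of the two points lies in $B(y_i,r_i)$. Both then lie in $B(y_i,2r_i)$, and \eqref{e:g=b} gives (b).
\end{proof}

The lemma provides two objects. The first is the metric
\begin{equation}\label{e:dstar}
 d_*(y,z)=\max\Big\{d(y,z),\ (1+5\eta)\sup_j|b_j(y)-b_j(z)|\Big\},
\end{equation}
which satisfies $d\le d_*\le(1+5\eta)d$. Since $(1+5\eta)(1-2\eta)\ge1+2\eta$, property (ii) gives
\begin{equation}\label{e:atom}
 d_*=t_i:=(1+5\eta)(1-2\eta)r_i\qquad\text{on }B(y_i,\eta r_i)\times B(z_i,\eta r_i).
\end{equation}
The second is, for each $M\ge1$, the map
\begin{equation}\label{e:G}
 G=(1-4\eta)^{-1}(g_1,\dots,g_M):X\to\R^M.
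\end{equation}
It is $(1+5\eta)$-Lipschitz into $\ell_\infty^M$. If alternative (b) holds for $(y,z)$ with $k(i)\le M$, then $\|G(y)-G(z)\|_\infty\ge d(y,z)$.

\section{Uniform measures for a family of norms}\label{sec:norms}
Fix $s>0$, $M\ge1$ and $0<\eta<1/100$. Choose an even integer $p$ with $M^{1/p}<1+\eta$, and let $N_0$ be the $\ell_p$ norm on $\R^M$. Let $\cN$ be the countable family of norms
\[
 N(v)=\max\{N_0(v),|a\cdot v|\},\qquad a\in\mathbb{Q}^M,
\]
which satisfy $N\le(1+\eta)\|\cdot\|_\infty$. Note that $N_0\in\cN$ and that $N\ge N_0\ge\|\cdot\|_\infty$ for all $N\in\cN$. The unit balls of these norms are obtained by cutting two small opposite caps from the unit ball of $N_0$.

\begin{lemma}\label{l:rigid}
Let $Y\subseteq\R^M$ be closed and nonempty. Suppose that for every $N\in\cN$ there is a measure $\mu_N$ with support $Y$ such that
\[
 \mu_N(B_N(y,t))=t^s\qquad\text{for all }y\in Y,\ t>0.
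\]
Then $s$ is an integer, $Y$ is an affine $s$-plane, and $\mu_{N_0}$ is a multiple of Lebesgue measure on $Y$.
\end{lemma}
\begin{proof}
\emph{Step 1: $Y$ has a smooth piece.} We follow Kirchheim and Preiss \cite{KP02}. Write $\mu=\mu_{N_0}$, and for $k=1,2,\dots$ put
\[
 F_k(z)=\int\exp\Big(-k\sum_{l=1}^M(z_l-y_l)^p\Big)\,d\mu(y).
\]
Since $p$ is even and $\mu$ has polynomial growth, $F_k$ is entire on $\mathbb{C}^M$. On $Y$ it equals $c_k=\Gamma(1+s/p)k^{-s/p}$. For real $z\notin Y$, the sequence $F_k(z)$ decays exponentially in $k$. Therefore
\begin{equation}\label{e:analytic}
 Y=\{z\in\R^M:F_k(z)=c_k\text{ for all }k\}.
\end{equation}
This is the real zero set of the entire function $\sum\epsilon_k(F_k-c_k)^2$, provided $\epsilon_k>0$ decreases fast enough. By \L{}ojasiewicz's structure theorem for real analytic sets (see \cite{KP02}), some nonempty relatively open set $U\subseteq Y$ is a connected analytic submanifold. As $\mu$ is $s$-regular, the dimension of $U$ is $s$. Thus $s=n$ is an integer.

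Differentiating $\mu_N$ with respect to Euclidean surface measure on $U$, we find that it is absolutely continuous there, with continuous density
\begin{equation}\label{e:theta}
 \theta_N(y)=\frac1{\operatorname{vol}_n\big(B_N(0,1)\cap T_yU\big)}.
\end{equation}
In particular $\theta_N\ge\theta_{N_0}$.

\emph{Step 2: $U$ is flat.} Suppose that the second fundamental form of $U$ is nonzero at $x$. Near $x$, write $U$ as a graph $w\mapsto x+w+u(w)$ over $T=T_xU$, with $u(0)=0$ and $Du(0)=0$. There is a linear functional $f$ vanishing on $T$ such that the quadratic form $q(w)=f(D^2u(0)(w,w))$ is not identically zero. Let $\kappa>0$ be the maximum of $|q|$ on $\{w\in T:N_0(w)=1\}$, and let it be attained at $w_0$.

We compare chords from $x$ with tangent vectors near $x$. For small $r$, every $y\in Y\cap B_{N_0}(x,r)$ lies in $U$ and satisfies
\[
 |f(y-x)|\le\big(\tfrac12\kappa+O(r)\big)\,r\,N_0(y-x).
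\]
Let $y_0$ be the point of $U$ over $\frac34rw_0$. The vector $v=w_0+Du(\frac34rw_0)w_0$ is tangent to $U$ at $y_0$, and
\[
 |f(v)|=\big(\tfrac34\kappa+O(r)\big)\,r\,N_0(v).
\]
Fix $r$ so small that the closed symmetric cone
\[
 C=\{z\in\R^M:|f(z)|\le\tfrac23\kappa r\,N_0(z)\}
\]
contains $y-x$ for every $y\in Y\cap B_{N_0}(x,r)$, that $v\notin C$, and that $y_0$ is in the interior of $B_{N_0}(x,r)$.

Let $a_0$ be the functional of dual $N_0$-norm one with $a_0\cdot v=N_0(v)$. By strict convexity, $|a_0\cdot z|<N_0(z)$ for all $z\in C\setminus\{0\}$. Enlarge $a_0$ slightly and approximate the result by a rational vector. This gives a norm $N\in\cN$ with $N=N_0$ on $C$ and $N(v)>N_0(v)$.

It follows that $Y\cap B_N(x,r)=Y\cap B_{N_0}(x,r)$, so $\mu_N$ and $\mu$ both give this set mass $r^n$. However, \eqref{e:theta} shows that $\theta_N\ge\theta_{N_0}$ on this set, with strict inequality near $y_0$. This is a contradiction.

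\emph{Step 3: conclusion.} By Step 2, $U$ is an open piece of an affine $n$-plane $V$. Each $F_k$ equals $c_k$ on $U$, and hence on $V$. So $V\subseteq Y$ by \eqref{e:analytic}. Let $\lambda$ be Lebesgue measure on $V$, normalized so that $\lambda(B_{N_0}(y,t))=t^n$ for $y\in V$. The derivative of $\mu$ with respect to $\lambda$ equals one on $V$, so $\mu\ge\lambda$. The two measures agree on all balls centered on $V$, and therefore $\mu=\lambda$.
\end{proof}

Given a metric space $(X,d)$, a map $G:X\to\R^M$ which is $(1+5\eta)$-Lipschitz into $\ell_\infty^M$, and $N\in\cN$, define
\begin{equation}\label{e:dN}
 d_N(y,z)=\max\{d(y,z),\ N(G(y)-G(z))\}.
\end{equation}
This is a metric with $d\le d_N\le(1+7\eta)d$. We need the following quantitative form of Lemma \ref{l:rigid}.

\begin{proposition}\label{p:flat}
There are a finite set $\cN_0\subseteq\cN$ and numbers $\Lambda\ge2$ and $0<\tau<\eta$, depending only on $s$, $M$ and $\eta$, with the following property. Let $X$ and $G$ be as above, and let $x\in X$ and $\ell>0$. Suppose that
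\begin{align}
 \|G(y)-G(z)\|_\infty&\ge d(y,z)-\tau\ell &&\text{for all }y,z\in B(x,\Lambda\ell),\label{e:lower}\\
 \osc_{d_N}(x,\Lambda\ell)&<\tau&&\text{for all }N\in\cN_0.\label{e:small}
\end{align}
Then $s$ is an integer and $\xi(x,\ell)\le40\eta$.
\end{proposition}
\begin{proof}
Enumerate $\cN$. If the proposition fails, then for every large $k$ there is a counterexample $(X_k,G_k,x_k)$ with $\Lambda=k$, with $\tau=\tau_k=k^{-s-1}$, and with $\cN_0$ consisting of the first $k$ norms. We may assume that $\ell=1$ and $G_k(x_k)=0$. Put $B_k=B(x_k,k)$ and $Y_k=G_k(B_k)$.

Let $N$ be one of the first $k$ norms. Choose a measure witnessing \eqref{e:small}, restrict it to $B_k$, and push it forward by $G_k$ to obtain $\nu_{k,N}$. By \eqref{e:lower},
\[
 N(G_k(y)-G_k(z))\le d_N(y,z)\le N(G_k(y)-G_k(z))+\tau_k\qquad\text{for }y,z\in B_k.
\]
Suppose that $y\in B_k$, that $\|G_k(y)\|_\infty\le k/4$, and that $t\le k/4$. Then $d_N(x_k,y)\le k/2$, and
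\[
 B_{d_N}(y,t)\subseteq B_k\cap G_k^{-1}\big(B_N(G_k(y),t)\big)\subseteq B_{d_N}(y,t+\tau_k).
\]
Since $\tau_kk^s=1/k$, we obtain
\begin{equation}\label{e:approx}
 t^s-\frac1k\le\nu_{k,N}\big(B_N(G_k(y),t)\big)\le(t+\tau_k)^s+\frac1k.
\end{equation}

Pass to a subsequence along which $Y_k$ converges locally in the Hausdorff sense to a closed set $Y\ni0$, and $\nu_{k,N}$ converges weakly to a measure $\mu_N$ for every $N\in\cN$. Each $\mu_N$ is carried by $Y$. By \eqref{e:approx}, $\mu_N(B_N(y,t))=t^s$ for all $y\in Y$ and $t>0$. Lemma \ref{l:rigid} shows that $s$ is an integer and that $Y$ is a linear subspace of dimension $s$. Give $Y$ the norm $\|\cdot\|_\infty$, and call its unit ball $W$.

Take $k$ so large that $\tau_k<\eta$ and that the points of norm at most $2$ in each of $Y_k$ and $Y$ are within $\eta$ of the other set. For $y\in B(x_k,1)$ we have $\|G_k(y)\|_\infty\le1+5\eta$, so $G_k(y)$ is within $7\eta$ of $W$. Using a finite net of $W$, choose a Borel map $\phi:B(x_k,1)\to W$ with $\|\phi-G_k\|_\infty\le8\eta$. On $B(x_k,1)$ the map $G_k$ changes distances by at most $10\eta$, so $\phi$ changes them by at most $26\eta$.

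If $v\in W$, there is $y\in B_k$ with $\|G_k(y)-(1-2\eta)v\|_\infty\le\eta$. Then $d(x_k,y)\le1$ by \eqref{e:lower}, and $\|\phi(y)-v\|_\infty\le11\eta$. Hence $\xi(x_k,1)\le37\eta$, contrary to the choice of the counterexample.
\end{proof}

\section{Applications: the WCD and Preiss's theorem}\label{sec:app}
\subsection{Localizing the failure of a Carleson condition}
The hypothesis of Theorem \ref{t:wcd} gives no uniform bound on the Carleson constants of the various metrics $d'$. We must therefore perform infinitely many perturbations at once. The next lemma provides disjoint regions in which to do so.

\begin{lemma}\label{l:local}
Let $X$ be complete and Ahlfors regular, and suppose that $\scB\subseteq\scD$ is not Carleson. There are cubes $R_1,R_2,\dots$ with $\ell(R_j)<\frac1{100}\diam X$ such that the balls $10B_{R_j}$ are pairwise disjoint and
\begin{equation}\label{e:heavy}
 m\big(\{x\in R_j:\#\{Q\in\scB:x\in Q\subseteq R_j\}>j\}\big)>\tfrac12m(R_j).
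\end{equation}
\end{lemma}
\begin{proof}
Write $c=c_\scB$ and $c^*(R)=\sup_{Q\subseteq R}c(Q)$. For any $z\in X$, each generation has boundedly many cubes $Q$ with $z\in100B_Q$. These cubes therefore form a Carleson family. Grouping the remaining cubes under maximal ones, we get
\begin{equation}\label{e:whitney}
 c(R)\le C+\sup\{c(W):W\subseteq R,\ z\notin100B_W\}.
\end{equation}

We claim that there are a point $z$ and cubes $W_j$ such that $z\notin100B_{W_j}$, $c(W_j)\to\infty$, and $d(z,x_{W_j})$ tends to $0$ or to $\infty$. Suppose first that $c^*(R)=\infty$ for some $R$. The same then holds for a child of $R$, and so for a nested sequence of cubes shrinking to a point $z$. Applying \eqref{e:whitney} inside these cubes proves the claim, with $d(z,x_{W_j})\to0$.

Otherwise $c^*$ is finite on every cube, and $X$ must be unbounded. Take any $z$, and use \eqref{e:whitney} to find cubes $W_j$ with $z\notin100B_{W_j}$ and $c(W_j)\to\infty$. Any bounded set is covered by finitely many cubes of each generation, so $d(z,x_{W_j})\to\infty$. This proves the claim.

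After passing to a subsequence, the balls $20B_{W_j}$ lie in disjoint annuli about $z$, and we have $\ell(W_j)<\frac1{100}\diam X$ and $c(W_j)>2j$. It remains to find $R_j\subseteq W_j$ satisfying \eqref{e:heavy}. This is the John--Nirenberg--Str\"omberg argument of \cite[Lemma IV.1.12]{DS93}. Suppose there is no such cube. Inside any $R\subseteq W_j$, the first $j$ layers of cubes of $\scB$ have total measure at most $jm(R)$. The next layer consists of disjoint cubes of total measure at most $m(R)/2$. Iterating gives $c(W_j)\le2j$, which is false.
\end{proof}

\subsection{The WCD}
\begin{proposition}\label{p:wcd}
Let $X$ be complete and Ahlfors $s$-regular, and let $\delta>0$. If every metric $d'$ with $d\le d'\le(1+\delta)d$ satisfies the WCD, then $X$ is UR.
\end{proposition}
\begin{proof}
Suppose not. By Theorem \ref{t:bhs}, there is $0<\epsilon<1$ such that
\[
 \scB=\{Q\in\scD:\xi(x_Q,\ell(Q))>\epsilon\}
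\]
is not Carleson. Fix $0<\eta<\min\{\delta/7,\epsilon/40,1/100\}$, and let $R_j$ be the cubes of Lemma \ref{l:local}.

Apply Lemma \ref{l:select} to each compact set $K_j=2B_{R_j}$. The resulting functions vanish outside $6B_{R_j}$, and the balls $B(y_i,2r_i)$ lie in $10B_{R_j}$. Define $d_*$ by \eqref{e:dstar}, taking the supremum over the functions $b_i$ from all of the $K_j$. Likewise let $g_k$ be the supremum over $j$ of the $k$-th function from $K_j$. Since the balls $10B_{R_j}$ are disjoint, only the functions from $K_j$ are nonzero on $10B_{R_j}$. Thus \eqref{e:atom} and the conclusions of Lemma \ref{l:select} remain valid for each $j$.

From now on we work in one cube $R=R_j$, and $y_i,z_i,r_i,h$ refer to $K_j$. All constants will be independent of $j$.

\emph{Step 1: few pairs are selected.} Let $x\in B(y_i,r_i)$ and $5r_i\le t<10r_i$. Suppose that a measure $\mu$ satisfies
\[
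 |\mu(B_{d_*}(y,t'))-(t')^s|\le e\qquad\text{for }y\in B_{d_*}(x,t),\ 0<t'\le t.
\]
Both $y_i$ and $z_i$ are admissible centers, and $t_i\le t$. Letting $t'$ increase to $t_i$ shows that the sphere $\{d_*(y_i,\cdot)=t_i\}$ has measure at most $2e$. By \eqref{e:atom}, this sphere contains $B_{d_*}(z_i,\eta r_i)$, whose measure is at least $(\eta r_i)^s-e$. Hence $e\ge(\eta r_i)^s/3$, and so
\[
 \osc_{d_*}(x,t)\ge\tfrac13(\eta/10)^s.
\]
The boxes $B(y_i,r_i)\times[5r_i,10r_i)$ are disjoint by Lemma \ref{l:select}(i), and they lie in $6B_R\times(0,40\ell(R))$. The WCD for the single metric $d_*$ now gives
\begin{equation}\label{e:pack}
 \sum_ir_i^s\le Cm(R).
\end{equation}
Consequently $\int_Rh\,dm\le C'm(R)$. We can therefore fix $M$, independent of $j$, such that
\begin{equation}\label{e:shallow}
 m(\{x\in R:h(x)>M\})\le\tfrac18m(R).
\end{equation}

\emph{Step 2: few cubes are exceptional.} With this $M$, define $G$ by \eqref{e:G}, and take $\cN_0,\Lambda,\tau$ from Proposition \ref{p:flat}. The finitely many metrics $d_N$, $N\in\cN_0$, of \eqref{e:dN} do not depend on $j$. They satisfy the WCD by hypothesis. Call $Q\subseteq R$ \emph{exceptional} if one of the following holds:
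\begin{enumerate}[label=(E\arabic*)]
\item $\Lambda\ell(Q)>\ell(R)$;
\item $\tau\ell(Q)\le r_i\le4\Lambda\ell(Q)$ and $d(x_Q,y_i)\le13\Lambda\ell(Q)$ for some $i$;
\item $\osc_{d_N}(x_Q,\Lambda\ell(Q))\ge\tau$ for some $N\in\cN_0$.
\end{enumerate}
Condition (E1) involves boundedly many generations. For each $i$, the cubes satisfying (E2) belong to boundedly many generations and lie in $B(y_i,14\Lambda r_i/\tau)$. Their total measure is thus at most a constant times $r_i^s$. Using \eqref{e:pack} and Lemma \ref{l:osc}(ii), we conclude that
\begin{equation}\label{e:exceptional}
 \sum_{Q\text{ exceptional}}m(Q)\le C''m(R).
\end{equation}

\emph{Step 3: the other cubes are flat.} Suppose that $Q\subseteq R$ is not exceptional and contains a point $x$ with $h(x)\le M$. We claim that $Q\notin\scB$.

Write $\ell=\ell(Q)$. Since (E1) fails, $B(x_Q,\Lambda\ell)\subseteq K_j$. Let $y,z$ be points of this ball with $d(y,z)\ge\tau\ell$, and take $i$ from Lemma \ref{l:select}(iii). Then $r_i\ge\tau\ell$ and $d(x_Q,y_i)\le\Lambda\ell+3r_i$. Since (E2) fails, we must have
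\[
 r_i>4\Lambda\ell\ge2d(y,z).
\]
This rules out alternative (a), so (b) holds. Moreover,
\[
 d(x,y_i)\le(\Lambda+1)\ell+2r_i\le3r_i,
\]
so $k(i)\le h(x)\le M$ by Lemma \ref{l:select}(iv). Therefore $\|G(y)-G(z)\|_\infty\ge d(y,z)$.

This proves \eqref{e:lower} at $x_Q$, the inequality being trivial for closer pairs. Since (E3) fails, \eqref{e:small} holds as well. Proposition \ref{p:flat} gives $\xi(x_Q,\ell)\le40\eta<\epsilon$, as claimed.

By \eqref{e:shallow}, \eqref{e:exceptional} and Chebyshev's inequality, at least three quarters of the measure of $R_j$ consists of points $x$ which have $h(x)\le M$ and lie in at most $8C''$ exceptional cubes. By Step 3, such a point lies in at most $8C''$ cubes of $\scB$ contained in $R_j$. For $j>8C''$ this contradicts \eqref{e:heavy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:wcd}]
If $X$ is UR, then so is $(X,d')$ for every $d'\in\scM(X)$, and Theorem \ref{t:krandel} applies. Together with Proposition \ref{p:wcd}, this gives the last assertion of the theorem.

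If $X$ is not UR, then neither is $(X,d_0)$ for any $d_0\in\scM(X)$. By Proposition \ref{p:wcd}, every neighborhood of $d_0$ contains a metric failing the WCD. The set of metrics satisfying the WCD thus has empty interior. It is closed by Lemma \ref{l:osc}(i).
\end{proof}

\subsection{Preiss's theorem}
For the rest of the paper, $\mu$ is a finite Borel measure on a complete separable metric space $X$. Let $X_0$ be the Borel set on which the lower and upper $s$-densities of $\mu$ are positive and finite. It is the same for all metrics in $\scM(X)$.

\begin{proposition}\label{p:qual}
Let $A\subseteq X_0$ be a Borel set with $\mu(A)>0$, and let $\delta>0$. Suppose that for every metric $d'$ with $d\le d'\le(1+\delta)d$, the density $\Theta^s_{d'}(\mu,x)$ exists for $\mu$-a.e.\ $x\in A$. Then $s$ is an integer and $A$ contains an $s$-rectifiable Borel set of positive $\mu$-measure.
\end{proposition}
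\begin{proof}
Fix $0<\eta<\min\{\delta/7,1/100\}$. Choose a compact set $K\subseteq A$ with $\mu(K)>0$, and a constant $c>0$, such that $\mu(B(x,r))\ge cr^s$ for all $x\in K$ and $r<c$. Apply Lemma \ref{l:select} to $K$.

We first show that $h<\infty$ almost everywhere on $K$. Suppose that $y$ lies in infinitely many of the balls $B(y_i,\eta r_i)$. By \eqref{e:atom}, for infinitely many $i$ the $d_*$-sphere of radius $t_i$ about $y$ contains $B(z_i,\eta r_i)$, and so has measure at least $c(\eta r_i)^s$. Since $t_i\asymp r_i\to0$, the density $\Theta^s_{d_*}(\mu,y)$ cannot exist and be finite. By hypothesis, therefore, the sets
\[
 F_l=K\setminus\bigcup_{i\ge l}B(y_i,\eta r_i),\qquad l=1,2,\dots,
\]
cover almost all of $K$. Let $x\in F_l$ satisfy \eqref{e:density} for $F_l$. If $x\in B(y_i,7r_i)$ with $i$ large, then $B(x,8r_i)\setminus F_l$ contains $B(y_i,\eta r_i)$, which has measure at least $c(\eta r_i)^s$. This can happen for only finitely many $i$. Hence $h(x)<\infty$.

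It follows that there are $M\ge1$, $r_0>0$, and a compact set $E\subseteq K$ with $\mu(E)>0$ and $\diam E<r_0/2$, such that $h\le M$ on $E$ and $E$ meets no ball $B(y_i,7r_i)$ with $r_i<r_0$. Let $y,z\in E$ be distinct, and take $i$ from Lemma \ref{l:select}(iii). Then $r_i\ge r_0>2d(y,z)$, so alternative (b) holds. Also $k(i)\le h(y)\le M$. The map $G$ of \eqref{e:G} thus satisfies
\[
 d(y,z)\le\|G(y)-G(z)\|_\infty\le(1+5\eta)d(y,z)\qquad\text{for }y,z\in E.
\]
In particular, $d_N(y,z)=N(G(y)-G(z))$ on $E\times E$ for every $N\in\cN$.

Let $\nu=G_\#(\mu|_E)$. By the hypothesis for the countably many metrics $d_N$ and by \eqref{e:density}, at $\nu$-a.e.\ point the density $\Theta^s_N(\nu,\cdot)$ exists and is positive and finite for all $N\in\cN$. By (T1), at $\nu$-a.e.\ point the support of every tangent measure $\lambda$ satisfies the hypothesis of Lemma \ref{l:rigid}, with each $\mu_N$ a multiple of $\lambda$. So $s$ is an integer, and all of these tangent measures are multiples of Lebesgue measure on $s$-planes. By (T2), $\nu$ is $s$-rectifiable. Since $G$ is bi-Lipschitz on $E$, so is $\mu|_E$.
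\end{proof}

\begin{proof}[Proof of Theorem \ref{t:preiss}]
If $s$ is not an integer, let $P=X_0$. If $s$ is an integer, let $P$ be the complement in $X_0$ of an $s$-rectifiable Borel subset of maximal $\mu$-measure. It suffices to show that, for all $d'$ in a dense $G_\delta$ set, the $d'$-density fails to exist almost everywhere on $P$.

For $x\in P$, let $\omega(d',x)\ge0$ be the logarithm of the ratio of the upper and lower $d'$-densities of $\mu$ at $x$. Comparing balls gives
\[
 |\omega(d_1,x)-\omega(d_2,x)|\le2sD(d_1,d_2).
\]
For $\kappa>0$, put
\[
 \scU_\kappa=\big\{d'\in\scM(X):\mu(\{x\in P:\omega(d',x)=0\})<\kappa\big\}.
\]
If $d'\in\scU_\kappa$, then $\mu(\{x\in P:\omega(d',x)\le a\})<\kappa$ for some $a>0$. Hence $\scU_\kappa$ is open. By Baire's theorem, it remains to prove that $\scU_\kappa$ is dense. The set $P$ does not depend on the base metric, so we need only find, for each $\delta>0$, a metric $d'\in\scU_\kappa$ with $d\le d'\le(1+\delta)d$.

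By Proposition \ref{p:qual}, every Borel subset of $P$ of positive measure contains a compact set of positive measure on which $\omega(d'',\cdot)>0$ for some metric $d''$ with $d\le d''\le(1+\delta)d$. By exhaustion, we find disjoint compact sets $K_1,\dots,K_l\subseteq P$ and metrics $d_1,\dots,d_l$ such that
\[
 \mu\Big(P\setminus\bigcup_aK_a\Big)<\kappa,\qquad d\le d_a\le(1+\delta)d,\qquad\omega(d_a,\cdot)>0\text{ on }K_a.
\]

We patch these metrics together. Choose $t>0$ so that the sets $K_a$ are at mutual $d$-distance greater than $3t$. For $w\in K_a$ let $f_w=(t-d_a(w,\cdot))_+$, and set
\[
 d'(x,y)=\max\Big\{d(x,y),\ \sup_{w\in\bigcup_aK_a}|f_w(x)-f_w(y)|\Big\}.
\]
Then $d\le d'\le(1+\delta)d$. Let $x\in K_a$ and $d(x,y)<t$. The functions $f_w$ with $w\notin K_a$ vanish at $x$ and $y$, so $d'(x,y)\le d_a(x,y)$. Taking $w=x$ gives $d'(x,y)\ge\min\{d_a(x,y),t\}$. Thus $d'$ and $d_a$ have the same balls of radius less than $t$ about points of $K_a$. Therefore $\omega(d',\cdot)>0$ on each $K_a$, and $d'\in\scU_\kappa$.
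\end{proof}

\begin{proof}[Proof of Corollary \ref{c:kirchheim}]
Kirchheim's theorem \cite[Theorem 9]{Ki94}, applied to $d'$, shows that (1) implies (2). Baire's theorem shows that (2) implies (3).

Assume (3), and let $\mu=\scH^s_d|_E$. There is a metric $d'$ as in (3) which also belongs to the dense $G_\delta$ set of Theorem \ref{t:preiss}. Write $\scH^s_{d'}|_E=\theta\mu$, where $\theta$ is a Borel function bounded above and below by positive constants. The upper density of $\mu$ is finite almost everywhere \cite[2.10.19]{Fe69}. Applying \eqref{e:density} to the sets $\{a\le\theta\le b\}$ with $a,b$ rational gives
\[
 \int_{B(x,r)}|\theta-\theta(x)|\,d\mu=o(r^s)\qquad\text{for }\mu\text{-a.e. }x.
\]
So $\mu$ has a positive and finite $d'$-density almost everywhere. Theorem \ref{t:preiss} now gives (1).
\end{proof}

\begin{remark}
The metric $d_*$ uses infinitely many Lipschitz functions, and finitely many would not suffice. Let $X$ be the first Heisenberg group with a Carnot--Carath\'eodory distance, and let $G:X\to\R^M$ be Lipschitz. At a point $x$ of Pansu differentiability \cite{Pa89}, the rescaled balls about $x$ of the metric $\max\{d(y,z),\|G(y)-G(z)\|\}$ converge to the unit ball of a homogeneous gauge. Haar measure therefore has a positive and finite $4$-density almost everywhere for every such metric, although $X$ is purely $4$-unrectifiable.
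\end{remark}

\end{document}
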